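\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\D{\mathbb{D}}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Min}{Min}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Codimension two complements in irreducible symmetric spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed locally symmetric manifold of dimension at least seven whose universal cover is an irreducible symmetric space of higher rank, and let $S$ be any closed, totally geodesic, codimension two submanifold. We prove that $M\setminus S$ carries no complete Riemannian metric of non-positive curvature, and that neither does any branched cover of $M$ ramified over $S$. Nothing is assumed about the lattice or the position of $S$, and no volume bound or lower curvature bound is imposed on the metric. The obstruction is a conflict between the Euler class of the normal bundle of $S$ and flat strips joining $S$ to itself.
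\end{abstract}

\maketitle

\section{Introduction}

Two of the few known ways to make new aspherical manifolds from a non-positively curved manifold $M$ use a totally geodesic submanifold $S$ of codimension two. One can delete it, obtaining $N=M\setminus S$, or pass to a branched cover $X_d$ with ramification index $d$ along it. Cho, Lafont, Miller and Minemyer \cite{CLMM} single out the problem of whether these operations stay within Riemannian non-positive curvature.

\vskip 8pt
\noindent{\bf Key Problem} (\cite{CLMM}){\bf:}
\begin{enumerate}
\item Is there a complete non-positively curved metric of finite volume on $N$?
\item Is there a non-positively curved Riemannian metric on $X_d$?
\end{enumerate}
\vskip 8pt

For locally symmetric spaces of rank one the answers are positive. Complements were treated by Belegradek \cite{Be1,Be2} and Minemyer \cite{Mi}, and branched covers by Gromov--Thurston \cite{GT} and Zheng \cite{Zh}.

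In higher rank the literature concerns products of hyperbolic spaces. Both answers are positive for a product of hypersurfaces in a product of hyperbolic manifolds \cite{FS,CLMM}, and \cite{CLMM} gives almost non-positively curved metrics for all pairs with this local model. In the other direction Stadler \cite{St}, solving an exercise of Gromov in \cite{BGS}, showed that (2) fails for the diagonal in the square of a hyperbolic surface. To our knowledge, neither question has been decided for any closed manifold covered by an \emph{irreducible} symmetric space of higher rank. We decide both, for all such manifolds of dimension at least seven.

Write $\D^k=\SO_0(k,2)/(\SO(k)\times\SO(2))$, a symmetric space of rank two and real dimension $2k$. The only irreducible symmetric spaces of non-compact type and higher rank with a totally geodesic submanifold of codimension two are $\SL_3(\R)/\SO(3)$ and the $\D^k$ with $k\ge3$ \cite[Thm 1.2]{BO}. In $\D^k$ the submanifold must be the standard $\D^{k-1}$ \cite{Kl}. So the pairs to consider are $(\D^k,\D^{k-1})$ with $k\geq 4$. Stadler's pair is the member $k=2$ of this family. Throughout, $S$ is non-empty, closed and embedded, but need not be connected.

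\subsection*{Complements}
Our main result answers (1) in a strong form.

\begin{theorem}\label{thm:complement}
Let $M$ be closed, and let $(M,S)$ be locally modeled on $(\D^k,\D^{k-1})$ with $k\ge4$. Then $\pi_1(N)$ has no free, properly discontinuous, isometric action on a Hadamard manifold of dimension $2k$. In particular, no $2k$-manifold homotopy equivalent to $N$ admits a complete Riemannian metric of non-positive sectional curvature.
\end{theorem}

Complements of this kind underlie Toledo's non-residually finite K\"ahler groups \cite{To}. Together with the constructions of \cite{Be1,Be2} in rank one, the theorem gives a dichotomy.

\begin{cor}\label{cor:dichotomy}
Let $M$ be a closed manifold of dimension at least seven, covered by an irreducible symmetric space of non-compact type, and let $S\subset M$ be totally geodesic of codimension two. Then $M\setminus S$ admits a complete, finite-volume, non-positively curved metric if and only if $M$ has rank one.
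\end{cor}

A non-zero Euler class is a familiar obstruction to \emph{semisimple} actions, see Kapovich--Leeb \cite{KL}. It does not by itself rule out a complete metric on $N$, since it only forces the meridian of $S$ to be parabolic. This is what happens in Belegradek's complex hyperbolic cusps. What is new in higher rank is that two lifts of $S$ are always joined by a strip $\H^{k-1}\times[0,\ell]$. We use the strip to produce many flats that stay at constant depth in the cusp. An ergodic argument and a degree argument show that these flats fill a cross section of the cusp. That yields a closed, nowhere vanishing $1$-form on the cross section, which the Euler class forbids.

\subsection*{Branched covers}
Let $M_d$ be the orbifold with underlying space $M$ and cyclic isotropy of order $d$ along $S$. A branched cover $X_d$ is a closed manifold that covers $M_d$. We make no claim about when such manifolds exist, so we include the orbifold, which always does.

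\begin{theorem}\label{thm:branched}
Let $(M,S)$ be as in Theorem \ref{thm:complement}, and let $d\geq2$. Then neither $M_d$ nor any $X_d$ admits a Riemannian metric of non-positive sectional curvature.
\end{theorem}

The singular metric pulled back from $M$ is locally CAT(0), so this is the analogue of Gromov's exercise in dimension $2k$. As in \cite{St}, we transport flats from the singular metric to a hypothetical smooth one. Here the contradiction comes from normal holonomy around a right-angled hexagon.

Our arguments do not cover $\SL_3(\R)/\SO(3)$ or $\D^3$, of dimensions five and six. They also say nothing about the pairs modeled on $\H^m\times\H^n$ in \cite{CLMM}, whose normal bundles are flat.

\subsection*{Layout of the paper}
Section \ref{sec:lattices} describes the lattices, the strip, and a flat with dense orbit. Section \ref{sec:meridian} studies the displacement function of a meridian. Theorem \ref{thm:complement} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:branched} in Section \ref{sec:branched}. Standard facts on convexity, parallel sets and semisimple isometries can be found in \cite{BGS,BH}, and those on lattices in \cite{Ma,WM}.

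\section{Lattices in $\SO(k,2)$}\label{sec:lattices}

\subsection{Generalities on $\D^k$}\label{sub:general}
We view $\D^k$ as the space of negative definite planes $z\subset\R^{k,2}$, so that $T_z\D^k=z\otimes z^\perp$. A positive vector $v$ defines a totally geodesic copy $D_v=\{z\subset v^\perp\}$ of $\D^{k-1}$.

Call a subspace $W$ \emph{Lorentzian} if it has signature $(j,1)$ with $j\geq1$, and write $\H(W)$ for its hyperbolic space of negative lines. If $W,W'$ are orthogonal and Lorentzian, then taking sums of lines embeds $\H(W)\times\H(W')$ as a totally geodesic submanifold. The maximal flats are exactly the submanifolds
$$F(W,W')=\H(W)\times\H(W'),\qquad \dim W=\dim W'=2 .$$
For a Lorentzian plane $W$, the parallel set of each geodesic $\H(W)\times\{u\}$ is $\H(W)\times\H(W^\perp)$.

The normal bundle of $D_v$ is the tautological plane bundle, with fiber $z$ at $z$. Its curvature $\Omega_0$ is an invariant $2$-form, hence a multiple of the K\"ahler form, and so it vanishes on flats. If $T\subset v^\perp$ has signature $(1,2)$, the planes $z\subset T$ form a totally geodesic hyperbolic plane $\D(T)$. Over $\D(T)$ the tautological bundle is the tangent bundle with its Levi-Civita connection. Therefore $\Omega_0\ne0$, and by Gauss--Bonnet
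\begin{equation}\label{eq:hexagon}
\int_{\mathsf h}\Omega_0=\pm\pi\qquad\text{for every right-angled hexagon }\mathsf h\subset\D(T).
\end{equation}

\subsection{Arithmeticity}
Write $M=\Gamma\backslash\D^k$, and let $\tilde S\subset\D^k$ be the preimage of $S$. Metrics lift to finite covers and actions restrict to subgroups. So in proving either theorem we may replace $M$ by a finite cover and $S$ by its full preimage.

\begin{lemma}\label{lem:arith}
After passing to a finite cover, there are a totally real field $K\subset\R$ and a $K$-structure $V$ on $\R^{k,2}$ with the following properties.
\begin{enumerate}
\item The quadratic form on $V$ is $K$-valued, anisotropic, and definite at the other real places of $K$.
\item $\Gamma<\SO_0(k,2)$ is neat, and commensurable with the stabilizer of an $\mathcal O_K$-lattice in $V$.
\item Every component of $\tilde S$ is $D_x$ for some $x\in V$.
\end{enumerate}
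\end{lemma}

\begin{proof}
By the arithmeticity theorem of Margulis, $\Gamma$ is an arithmetic group for a form $\mathfrak g$ of $\mathfrak{so}(k,2)$ over a totally real field $K$, compact at the other real places. Let $D_v$ be a component of $\tilde S$, with $\la v,v\ra=1$. By Borel density applied to its stabilizer, $\mathfrak{so}(v^\perp)$ is defined over $K$. Hence so is its Killing complement $v\wedge v^\perp$. Put
$$V=Kv\oplus\{y\in v^\perp \mid v\wedge y\in\mathfrak g\}.$$
The Killing form takes the value $-2k\la y,y\ra$ on $v\wedge y$, so the quadratic form is $K$-valued on $V$. The elements $v\wedge y\in\mathfrak g$ preserve $V$ and generate $\mathfrak g$, so $\mathfrak g=\mathfrak{so}(V)$. This gives (1) and (2), using Godement's criterion for anisotropy. For any other component $D_x$, the algebra $\mathfrak{so}(x^\perp)$ is again defined over $K$, and so is the line $\R x$ that it annihilates.
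\end{proof}

We will use the following consequence. If $W\subset V$ is a $K$-rational Lorentzian subspace, then the elements of $\Gamma$ that fix $W^\perp$ pointwise act cocompactly on $\H(W)$.

\begin{example}
The hypotheses of our theorems are met for every $k$. Take $K=\mathbb Q(\sqrt2)$, the form $x_1^2+\dots+x_k^2-\sqrt2(x_{k+1}^2+x_{k+2}^2)$, and $v=e_1$. Let $\Gamma$ be the principal congruence subgroup of level $n\geq3$ in $\SO_0(k,2)$. If $D_{\gamma v}$ meets $D_v$, then $|\la\gamma v,v\ra|\le1$ at both real places. Since $\la\gamma v,v\ra\equiv1 \bmod n$, this forces $\la\gamma v,v\ra=1$ and then $\gamma v=v$. So the image $S$ of $D_v$ is embedded.
\end{example}

\subsection{The shortest strip}\label{sub:strip}
Choose distinct components $D_v,D_w$ of $\tilde S$ at the least possible distance $\ell>0$. We fix the notation
$$Y=D_v,\qquad \Delta=\Gamma_v,\qquad \Lambda=\Gamma_v\cap\Gamma_w .$$
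By neatness, $\Gamma_v$ is the full stabilizer of $D_v$.

The plane $U$ spanned by $v,w$ is non-degenerate by anisotropy. It is not positive definite, because $D_v\cap D_w=\emptyset$. So $U$ and $U^\perp$ are both Lorentzian. Let $b\in V$ span $U\cap v^\perp$; it is a negative vector. The submanifold $\H(U^\perp)\times\H(U)$ meets $Y$ in
$$A=\{z\in Y\mid b\in z\}\cong\H^{k-1},$$
and meets $D_w$ in a parallel copy $A^*$. Between them lies a strip $A\times[0,\ell]$, whose segments are perpendicular to both $D_v$ and $D_w$. The group $\Lambda$ acts cocompactly on the strip. A point of $A\times(0,\ell)$ has distance strictly between $0$ and $\ell$ from $D_v$. By the choice of $\ell$, \emph{the interior of the strip misses $\tilde S$}.

The strip therefore defines a lift of $\Lambda$ to $\Pi=\pi_1(N)$, which we also call $\Lambda$. Let $P,P'$ be the fundamental groups of the normal circle bundles of $S$ at the two ends of the strip, and let $\mu\in P$ and $\mu'\in P'$ be the meridians. So $P$ is a central extension of $\Delta$ by $\la\mu\ra\cong\Z$, and it is the fundamental group of a closed aspherical $(2k-1)$-manifold. The same holds for $P'$, with $\Gamma_w$ in place of $\Delta$.

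\begin{lemma}\label{lem:groups}
The groups $P,P'$ inject in $\Pi$, and $P\cap P'=\Lambda$. The element $\mu$ has infinitely many conjugates under $P'$, and $\mu'$ has infinitely many under $P$. Finally, $H^1(P;\R)=H^1(P';\R)=0$.
\end{lemma}

\begin{proof}
The kernel of $\Pi\to\Gamma$ is $\pi_1(\D^k\setminus\tilde S)$. Its abelianization is free on the meridians of the components of $\tilde S$. This gives injectivity, and also $\la\mu\ra\cap\la\mu'\ra=1$, whence $P\cap P'=\Lambda$. Since $\Lambda$ has infinite index in $\Gamma_w$, the $P'$-conjugates of $\mu$ are meridians of infinitely many different components. The same argument applies to $\mu'$.

As $k-1\geq3$, the lattice $\Delta$ has property (T), so $H^1(\Delta;\R)=0$. The Euler class of the extension is a non-zero multiple of the K\"ahler class of the closed manifold $\Delta\backslash Y$. The Gysin sequence now gives $H^1(P;\R)=0$, and likewise for $P'$.
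\end{proof}

\subsection{A flat with dense orbit}
In this subsection, orthogonal complements are taken in $v^\perp\cong\R^{k-1,2}$, and $G=\SO_0(k-1,2)$.

\begin{lemma}\label{lem:dense}
Let $\Delta_1<G$ be a lattice, and let $b,b'\in v^\perp$ be non-proportional negative vectors. There are orthogonal Lorentzian planes $W\subset b^\perp$ and $W'\subset b'^\perp$ such that the $\Delta_1$-orbit of $(W,W')$ is dense in the space of all pairs of orthogonal Lorentzian planes. Moreover $b'\notin W$.
\end{lemma}

\begin{proof}
Consider triples $(W,W',I)$, where $W,W'$ are orthogonal Lorentzian planes and $I$ is the sum of a null line in $W$ and a null line in $W'$. Since $k\geq4$, the group $G$ acts transitively on them. Fix one triple $(W_0,W'_0,I_0)$. Let $a_t\in G$ be the one-parameter group that preserves $W_0$ and $W'_0$, acts by $e^t$ on $I_0$, and is trivial on $(W_0+W_0')^\perp$.

By Moore's ergodicity theorem, for almost every $g$ the orbit $\Delta_1ga_t$ accumulates everywhere in $\Delta_1\backslash G$ as $t\to+\infty$. This property is unchanged if $g$ is multiplied on the right by an element of the stabilizer of $I_0$. Indeed, that stabilizer is generated by the centralizer of $a_t$ and by elements $u$ with $a_{-t}ua_t\to1$. So for almost every isotropic plane $I$, \emph{every} pair $(W,W')$ completing $I$ to a triple has dense orbit.

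For generic $I$, the intersections $I\cap b^\perp$ and $I\cap b'^\perp$ are distinct null lines $n$ and $n'$. (Otherwise every null vector of $b^\perp$ would be orthogonal to $b'$.) Fix an $I$ with both properties. Since $n'\not\perp b$, the space $b^\perp\cap n'^\perp$ has signature $(k-2,1)$, and it contains $n$. It has dimension at least three, so it contains two different Lorentzian planes $W_1,W_2\supset n$. As $(W_1+n')\cap(W_2+n')=I$ does not contain $b'$, one of them, call it $W$, satisfies $b'\notin W+n'$.

The projection of $b'$ to the Lorentzian space $W^\perp$ is orthogonal to $n'$ and does not lie in $n'$, so it is a positive vector. Hence $W^\perp\cap b'^\perp$ has signature $(k-3,1)$ and contains $n'$. Let $W'$ be any Lorentzian plane in it containing $n'$.
\end{proof}

\section{The displacement function of a meridian}\label{sec:meridian}

In this section and the next, we suppose that $\Pi$ acts freely and properly by isometries on a Hadamard manifold $H$ of dimension $2k$. The function
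$$f(x)=\dist(x,\mu x)$$
is smooth, positive, convex and $P$-invariant. Set $B_\e=\{f\le\e\}$ and $L_\e=\{f=\e\}$, and let $\pi_\e$ be the nearest point projection onto $B_\e$.

\subsection{Level sets}
The use of cohomological dimension in the next lemma follows a known pattern, compare \cite{Be3}.

\begin{lemma}\label{lem:levels}
We have $\inf f=0$. For $0<\e<R$, the set $L_\e$ is a smooth contractible hypersurface, $\pi_\e\colon L_R\to L_\e$ is a homeomorphism, and $P$ acts cocompactly on $f^{-1}[\e,R]$.
\end{lemma}

\begin{proof}
Suppose $a=\inf f>0$. By Karlsson--Margulis \cite{KM}, there is a ray $\sigma$ with $\dist(\mu^jx,\sigma(aj))=o(j)$, whose endpoint does not depend on $x$. This endpoint is fixed by $P$, since $\mu$ is central. Its Busemann character $P\to\R$ takes the value $-a$ on $\mu$, contradicting Lemma \ref{lem:groups}.

So $f$ has no minimum, and by convexity it has no critical point. Along each outward normal ray of $B_\e$, the function $f$ is convex with positive initial derivative. Thus the ray crosses each higher level exactly once, transversally. It follows that $\pi_\e\colon L_R\to L_\e$ is a homeomorphism, and that $L_R\subset\{f\geq\e\}$ is a homotopy equivalence. Letting $\e\to0$ shows that $L_R$ is contractible. The $(2k-1)$-manifold $P\backslash L_R$ is then a $K(P,1)$, and it is closed because $H_{2k-1}(P;\Z/2)\neq0$. Cocompactness on $f^{-1}[\e,R]$ follows.
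\end{proof}

\subsection{Horizontal flats}
Call a line or a flat $E\subset H$ \emph{horizontal} if $f$ is constant on it. We write $\Par(E)=E\times\Phi$ for its parallel set.

\begin{lemma}\label{lem:horizontal}
Let $E$ be a horizontal flat of positive dimension.
\begin{enumerate}
\item The isometry $\mu$ preserves $E\times\Phi$ and acts trivially on the first factor. In particular, all flats parallel to $E$ are horizontal, and $\dist(x,\mu^jy)\geq\dist(x,y)$ for $x,y\in E$ and $j\in\Z$.
\item If $f|_E\geq\e$, then $\pi_\e$ carries $E$ to a parallel flat in $L_\e$.
\item A horizontal flat $E'$ of the same dimension, which lies within bounded distance of $\bigcup_j\mu^jE$, is parallel to $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The flat $\mu E$ is parallel to $E$, so $\mu$ preserves $E\times\Phi$. On the first factor it has bounded displacement, so it is a translation. Projection to $\Par(E)$ does not increase $f$, so $f$ has infimum $0$ on $\Par(E)$, and the translation is trivial.

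(2) Let $x\in E$. Projecting $\pi_\e(x)$ to $\Par(E)$ increases neither $f$ nor the distance to $x$. Hence $\pi_\e(x)\in\Par(E)$. On $\Par(E)$ the function $f$ depends only on the $\Phi$-coordinate, and the claim follows.

(3) The distance to $\Par(E)$ is bounded and convex on $E'$, hence constant. After replacing $E'$ by its projection, which is a parallel flat, we may assume $E'\subset E\times\Phi$. The image of $E'$ in $\Phi$ is a flat on which $f$ is constant, and it lies within bounded distance of a single $\mu$-orbit. By the inequality in (1), it cannot contain a line. So it is a point.
\end{proof}

\subsection{A closed one-form}
Let $\mathcal H_x\subset T_xH$ be the linear span of the directions of all horizontal lines through $x$.

\begin{proposition}\label{prop:form}
Every level set $L_\e$ contains a point $x$ with $\dim\mathcal H_x<2k-2$.
\end{proposition}

\begin{proof}
Let $Z_\pm(x)=\exp_x^{-1}(\mu^{\pm1}x)$, and let $\theta$ be the $P$-invariant $1$-form dual to $Z_+$.

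Let $\xi$ be tangent to a horizontal line through $x$, and let $\sigma\colon[0,1]\to H$ be the geodesic from $x$ to $\mu x$. By Lemma \ref{lem:horizontal}(1), we have $\nabla_\xi Z_+=0$, and the parallel field $\xi(t)$ along $\sigma$ is a Jacobi field with $\xi(1)=\mu_*\xi$. For any $\eta\in T_xH$, let $J$ be the Jacobi field with $J(0)=\eta$ and $J(1)=\mu_*\eta$. Then $\nabla_\eta Z_+=J'(0)$. The function $\la J(t),\xi(t)\ra$ is affine and has equal values at $0$ and $1$, so $\la J'(0),\xi\ra=0$. Therefore
$$\dd\theta(\xi,\eta)=\la\nabla_\xi Z_+,\eta\ra-\la\nabla_\eta Z_+,\xi\ra=0 .$$
Thus $\mathcal H_x\subset\ker\dd\theta$.

Suppose that $\dim\mathcal H_x\geq2k-2$ for all $x\in L_\e$. Then $\mathcal H_x$ has codimension at most one in $T_xL_\e$, so $\theta$ restricts to a closed form on $L_\e$. This restriction vanishes nowhere. Indeed, $\nabla f=-(Z_++Z_-)/f$, and $|Z_+|=|Z_-|$. If $Z_+$ were normal to $L_\e$ at $x$, we would have either $Z_-=-Z_+$, so that $\nabla f=0$, or $Z_-=Z_+$, so that $\mu^2x=x$. Both are impossible.

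A nowhere vanishing $1$-form on the closed manifold $P\backslash L_\e$ is not exact. This contradicts $H^1(P;\R)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:complement}}\label{sec:proof}

We will contradict Proposition \ref{prop:form} in three steps. We use the standard fact that, in a proper action, the intersection of two closed sets that are cocompact under subgroups $P_1$ and $P_2$ is cocompact under $P_1\cap P_2$.

\medskip
\noindent\underline{\bf Claim 1}: The group $\Lambda$ acts cocompactly on a non-empty closed convex set $Q\subset H$.
\medskip

Lemma \ref{lem:levels} applies equally to the displacement function $f'$ of $\mu'$, with sublevel sets $B'_\e$. Choose $R$ so large that $Q=B_R\cap B'_R$ is non-empty. This set is convex and $\Lambda$-invariant.

The image of $L_R$ in $\Pi\backslash H$ is compact, so $f'$ has a positive lower bound on $L_R$. For small $\e$, the connected set $B'_\e$ therefore misses $L_R$, and it is either disjoint from $B_R$ or contained in it. In the second case, a point $x\in B'_\e$ is moved at most $R$ by every $P'$-conjugate of $\mu$. By Lemma \ref{lem:groups} this contradicts properness. So $B'_\e\cap B_R=\emptyset$, and symmetrically $B_\e\cap B'_R=\emptyset$ for small $\e$. Hence
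$$Q= f^{-1}[\e,R]\cap f'^{-1}[\e,R],$$
which is cocompact under $P\cap P'=\Lambda$. This proves {\bf Claim 1}.

\medskip

Fix a smooth map $\rho\colon H\to Y$ that is equivariant for $P\to\Delta$. It exists because $P$ acts freely and $Y$ is contractible. Its derivative is bounded on every $P$-cocompact set. Fix also a level $L=L_\e$, to be specified in Claim 2. Comparing with word metrics on $P$ and $\Delta$ gives a constant $C$ such that
\begin{equation}\label{eq:coarse}
\min_j\dist(x,\mu^jy)\le C\dist(\rho x,\rho y)+C\qquad\text{for all }x,y\in L .
\end{equation}
By Lemma \ref{lem:horizontal}(1), the restrictions of $\rho$ to the $2$-flats $E\subset L$ are thus quasi-isometric embeddings with uniform constants.

We now use a theorem of Lang--Schroeder \cite[Thm B]{LS}. In a cocompact proper CAT(0) space without $3$-flats, a two-dimensional quasi-flat at finite Hausdorff distance from a flat is at a Hausdorff distance from it that is bounded in terms of the quasi-isometry constants. Let $D$ be the resulting bound in $Y$. Say that a $2$-flat $E\subset L$ is a \emph{lift} of a maximal flat $F\subset Y$ if $\rho(E)$ and $F$ are at finite Hausdorff distance, and hence at distance at most $D$. Lifts have three properties.
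\begin{itemize}
\item[(L1)] If $E$ lifts $F$, then so does $\mu^jE$.
\item[(L2)] Any two lifts of $F$ are parallel. This follows from \eqref{eq:coarse} and Lemma \ref{lem:horizontal}(3).
\item[(L3)] If $F_i\to F$, and lifts $E_i$ of $F_i$ meet a fixed compact set, then a subsequence of the $E_i$ converges to a lift of $F$. This follows from the uniform bounds.
\end{itemize}
By (L1) and \eqref{eq:coarse}, the compactness hypothesis in (L3) can always be arranged. So the set of flats that have a lift is closed and $\Delta$-invariant.

\medskip
\noindent\underline{\bf Claim 2}: If $\e$ is small enough, every maximal flat of $Y$ has a lift in $L=L_\e$.
\medskip

Choose $g\in P$ such that $b'=gb$ is not proportional to $b$. Let $(W,W')$ be given by Lemma \ref{lem:dense} for the lattice $\Delta$. It suffices to lift $F(W,W')$.

Choose $K$-rational Lorentzian planes $W_i\subset b^\perp\cap v^\perp$ converging to $W$. Since $b'\notin W$, the rational subspaces $W_i^\perp\cap b'^\perp\cap v^\perp$ converge to $W^\perp\cap b'^\perp\cap v^\perp$. So they contain rational Lorentzian planes $W'_i\to W'$. There are non-trivial elements $\gamma_i\in\Lambda$ and $\gamma_i'\in g\Lambda g^{-1}$ whose images in $\Delta$ fix $W_i^\perp$ and $W_i'^\perp$ pointwise, respectively. These images commute and act cocompactly on $F_i=F(W_i,W_i')$. The commutator of $\gamma_i$ and $\gamma_i'$ in $P$ is a power of $\mu$, whose exponent is the Euler number of the normal bundle over the quotient torus. This number is zero, because $\Omega_0$ vanishes on flats. So $\gamma_i,\gamma_i'$ generate a copy of $\Z^2$ in $P$.

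By Claim 1, $\gamma_i$ has an axis in $Q$ and $\gamma'_i$ has an axis in $gQ$. The axes of the $\gamma_i$ in $A$ converge, and $Q$ is equivariantly quasi-isometric to the hyperbolic space $A$. By the Morse lemma, the axes of the $\gamma_i$ in $Q$ therefore contain points $x_i$ that form a bounded sequence. Likewise the axes of the $\gamma'_i$ in $gQ$ contain a bounded sequence $x_i'$.

Let $y_i$ be the projection of $x_i'$ to $\Min(\gamma_i)$. Since $\gamma_i'$ preserves $\Min(\gamma_i)$, we have $y_i\in\Min(\gamma_i)\cap\Min(\gamma_i')$. Also $\dist(y_i,x_i)\le\dist(x_i',x_i)$, so the $y_i$ form a bounded sequence. By the flat torus theorem, $y_i$ lies on a $2$-flat $E_i$ on which $\la\gamma_i,\gamma_i'\ra$ acts cocompactly. The convex function $f$ is bounded on $E_i$, so $E_i$ is horizontal.

Take $\e\le\inf_if(y_i)$, which is positive. By Lemma \ref{lem:horizontal}(2), $\pi_\e(E_i)$ is a flat in $L_\e$. It is cocompact under $\la\gamma_i,\gamma_i'\ra$, so it lifts $F_i$. Hence the limit $F(W,W')$ has a lift, and {\bf Claim 2} follows.

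\medskip
\noindent\underline{\bf Claim 3}: There is $\e'>0$ with the following property. For each $x_0\in L_{\e'}$, the images under $\rho$ of the horizontal flats through $x_0$ cover a non-empty open subset of $Y$.
\medskip

Lifts need not vary continuously with the flat. We get around this with approximate selections of a convex-valued map, in the manner of Cellina \cite{Ce}. The constants $C_1,C_2,\dots$ below do not depend on $x_0$ or on the points $\zeta$ and $p_0$.

Call $\zeta=(z,p)\in L\times Y$ \emph{regular} if $\rho z$ and $p$ lie on a unique maximal flat $F_\zeta$. This flat depends continuously on $\zeta$. For regular $\zeta$, let $\mathcal M(\zeta)$ be the set of pairs $(x,y)\in H\times H$ lying on a common lift of $F_\zeta$ and satisfying
$$\dist(x,z)\le C_1,\qquad \dist(\rho y,p)\le D .$$
With $C_1=CD+C$, this set is non-empty by Claim 2, (L1) and \eqref{eq:coarse}. It has the following further properties.

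\begin{itemize}
\item[(a)] If $\zeta_i\to\zeta$, then any sequence of points $m_i\in\mathcal M(\zeta_i)$ is bounded and accumulates only in $\mathcal M(\zeta)$. This is (L3) together with the quasi-isometry bounds.
\item[(b)] The diameter of $\mathcal M(\zeta)$ is at most $C_2$. Indeed, two of the lifts involved are parallel and at distance at most $2C_1$, and $\rho$ is a uniform quasi-isometric embedding on each.
\item[(c)] Every pair in the closed convex hull $\overline{\mathcal M}(\zeta)$ of $\mathcal M(\zeta)$ lies on a common horizontal flat. Indeed, by (L2) the set $\mathcal M(\zeta)$ consists of pairs in $E\times\Phi$ with equal $\Phi$-coordinates, where $E$ is any one lift. Such pairs form a closed convex set.
\end{itemize}

Let $\mathcal B$ be a compact set of regular points, and let $\delta>0$. Take a finite partition of unity $\{\chi_j\}$ on $\mathcal B$ with supports of diameter less than $\delta$. Choose $\zeta_j\in\operatorname{supp}\chi_j$ and $m_j\in\mathcal M(\zeta_j)$. Let
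$$m_\delta(\zeta)=(x_\delta(\zeta),y_\delta(\zeta))\in H\times H$$
be the barycenter of the $m_j$ with weights $\chi_j(\zeta)$. The map $m_\delta$ is continuous. Neighborhoods of convex sets are convex, so (a) shows that
\begin{equation}\label{eq:limit}
\text{if $\delta_i\to0$ and $\zeta_i\to\zeta$, then }\dist\big(m_{\delta_i}(\zeta_i),\overline{\mathcal M}(\zeta)\big)\to0 .
\end{equation}
By (b) and \eqref{eq:limit}, there is $C_3$, independent of $\mathcal B$, such that for small $\delta$ and all $\zeta=(z,p)\in\mathcal B$,
$$\dist(x_\delta,z)\le C_3,\qquad \dist(y_\delta,L)\le C_3,\qquad \dist(\rho y_\delta,p)\le C_3 .$$

Choose $\e'>0$ such that $f>\e'$ on the closed $C_3$-neighborhood of $L$. Write $\pi'=\pi_{\e'}$ and $L'=L_{\e'}$, and define
$$\Theta_\delta\colon\mathcal B\to L'\times Y,\qquad \Theta_\delta(\zeta)=\big(\pi'x_\delta(\zeta),\ \rho\pi'y_\delta(\zeta)\big).$$
By Lemma \ref{lem:levels}, the map $\Theta(z,p)=(\pi'z,p)$ is a homeomorphism $L\times Y\to L'\times Y$. It is homotopic to $\Theta_\delta$ on $\mathcal B$: use the projection under $\pi'$ of the geodesic from $z$ to $x_\delta$ in the first coordinate, and a geodesic in the second. Throughout this homotopy, the image of $\zeta$ stays within distance $C_4$ of $\zeta$ in $H\times Y$.

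Now fix $x_0\in L'$. For $p_0\in Y$, let $\mathcal B$ be the set of points of $L\times Y$ within distance $C_4+1$ of $(x_0,p_0)$. If $p_0$ is far enough from the walls of a Weyl chamber based at $\rho x_0$, then $\mathcal B$ consists of regular points. This holds for a non-empty open set of points $p_0$. On the frontier of $\mathcal B$ the homotopy misses $(x_0,p_0)$, and the local degree of $\Theta$ over this point is $\pm1$. So $\Theta_\delta$ takes the value $(x_0,p_0)$ for every small $\delta$.

Let $\delta\to0$. By \eqref{eq:limit} and (c), there are points $x,y$ on a common horizontal flat, with $f(x)>\e'$, such that $\pi'x=x_0$ and $\rho\pi'y=p_0$. By Lemma \ref{lem:horizontal}(2), $\pi'$ carries this flat to a horizontal flat through $x_0$ and $\pi'y$. This proves {\bf Claim 3}.

\medskip

For each $x_0\in L_{\e'}$, Claim 3 shows that the image of the smooth map $\rho\circ\exp_{x_0}\colon\mathcal H_{x_0}\to Y$ has non-empty interior. By Sard's theorem, $\dim\mathcal H_{x_0}\geq\dim Y=2k-2$. This contradicts Proposition \ref{prop:form}, and Theorem \ref{thm:complement} is proved. \qed

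\section{Proof of Theorem \ref{thm:branched}}\label{sec:branched}

Suppose that $X_d$ or $M_d$ has a non-positively curved Riemannian metric. Pass to the finite cover induced by Lemma \ref{lem:arith}, and let $H$ be its universal cover. This is a Hadamard manifold; for the orbifold case see \cite[III.$\mathcal G$.2.15]{BH}.

The strip of Subsection \ref{sub:strip} lifts to $H$, where it joins two components of the preimage of $S$. In this section $P$ and $P'$ denote their stabilizers in the deck group. The groups $P$, $P'$ and $P\cap P'$ map onto finite index subgroups of $\Delta$, $\Gamma_w$ and $\Lambda$, respectively. The kernels are finite, and they are trivial in the case of $X_d$. Let $\Delta_1<\Delta$ be the image of $P$.

\subsection{Two totally geodesic submanifolds}
We use geometric superrigidity \cite{MSY,JY} in the following form. A non-constant harmonic map from a closed manifold covered by an irreducible symmetric space of non-compact type and higher rank, into a manifold of non-positive sectional curvature, is a totally geodesic homothetic immersion.

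\begin{lemma}\label{lem:sigma}
There are disjoint totally geodesic submanifolds $\Sigma,\Sigma'\subset H$, invariant under $P,P'$ and equivariantly homothetic to $D_v,D_w$. The curvature form $\Omega$ of the normal bundle of $\Sigma$, viewed on $\Delta_1\backslash Y$, is cohomologous to $\pm\Omega_0/d$.
\end{lemma}

\begin{proof}
In the case of $X_d$, deform the inclusion of the relevant component of the branch locus to a harmonic map \cite{ES}. Superrigidity then produces $\Sigma$. The Euler class of the normal bundle of $P\backslash\Sigma\subset P\backslash H$ is the pullback of its Poincar\'e dual class, so it depends only on the homotopy class of this embedding. It therefore equals the Euler class of the normal bundle of the branch locus. The $d$-th power of that bundle is the pullback of the normal bundle of $S$.

In the case of $M_d$, let $\Sigma$ be the component of the singular set itself. It is totally geodesic, being the fixed set of an isometry. Superrigidity, applied to a harmonic map $\Delta_1\backslash Y\to\Delta_1\backslash\Sigma$, shows that $\Sigma$ is homothetic to $Y$. Again the $d$-th power of its normal bundle descends to the normal bundle of $S$.

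We construct $\Sigma'$ in the same way. If $\Sigma\cap\Sigma'$ were non-empty, it would be a complete totally geodesic submanifold of dimension at least $2k-4$, on which $P\cap P'$ acts cocompactly. But that group acts properly and cocompactly on $\H^{k-1}$, and $2k-4>k-1$.
\end{proof}

We identify $\Sigma$ with $Y$, and let $\nu$ be its normal bundle in $H$. The submanifolds $A\subset\Sigma$ and $A^*\subset\Sigma'$ are both cocompact under $P\cap P'$, so they are parallel in $H$. The vector field along $A$ that points to $A^*$ is parallel. Its normal component is non-zero by Lemma \ref{lem:sigma}, and spans a parallel line bundle $N_b\subset\nu|_A$. Translating by $P$, we obtain for each $b'\in\Delta_1b$ a parallel line bundle $N_{b'}$ along
$$A_{b'}=\{z\in Y\mid b'\in z\}.$$

\subsection{Parallel sets}
From now on, orthogonal complements of subspaces are taken in $v^\perp$. For a Lorentzian plane $W\subset v^\perp$, let $Y_W=\H(W)\times\H(W^\perp)\subset\Sigma$. Let $C_W\supset Y_W$ be the parallel set in $H$ of the geodesics $\H(W)\times\{u\}$, and let $\xi$ be the unit field on $C_W$ tangent to the parallel lines.

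The convex set $C_W$ is the closure of a totally geodesic submanifold $C_W^\circ$ \cite[Thm 1.6]{CG}. It lies in the smooth submanifold $\exp_x(T_xC_W^\circ)$, for any $x\in C_W^\circ$. Let $T_y$ be the tangent space of this submanifold at $y\in C_W$. By continuity, the spaces $T_y$ are parallel along $C_W$, and
\begin{equation}\label{eq:null}
R(\eta,\eta')\xi=0\qquad\text{for all }\eta,\eta'\in T_y .
\end{equation}
For $y\in Y_W$, the operator $R(\cdot,\xi)\xi$ preserves the splitting $T_y\Sigma\oplus\nu_y$. Its kernel on $T_y\Sigma$ is $T_yY_W$, because $\Sigma$ is symmetric. Hence
$$T_y=T_yY_W\oplus N^W_y$$
for a parallel subbundle $N^W\subset\nu|_{Y_W}$. If $W\perp b'$ for some $b'\in\Delta_1b$, then $N^W$ contains $N_{b'}$ along the geodesic $\H(W)\times\{\R b'\}$. In particular $N^W\ne0$ in this case. We record two consequences.
\begin{itemize}
\item[(i)] If $N^W$ has rank two, then $\Omega(\xi,\cdot)=0$ along $Y_W$. This follows from \eqref{eq:null} and the symmetries of $R$.
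\item[(ii)] If $N^W$ has rank one, then $\nu$ is flat over $Y_W$, so $\Omega|_{Y_W}=0$.
\end{itemize}

\medskip
\noindent\underline{\bf Claim 4}: We have $\Omega=\pm\Omega_0/d$ pointwise, and $N^W$ never has rank two.
\medskip

By Lemma \ref{lem:dense}, there is a Lorentzian plane $W\perp b$ whose $\Delta_1$-orbit is dense among all Lorentzian planes. The conclusions of (i) and (ii) are closed, $\Delta_1$-invariant conditions on $W$. So one of them holds for every Lorentzian plane.

At a point $z\in Y$ we have $T_zY=z\otimes z^\perp$. For each orthonormal basis $(a,u)$ of $z$ and each unit vector $e\in z^\perp$, the plane $W$ spanned by $a$ and $e$ gives
$$\xi=a\otimes e,\qquad T_zY_W=\R(a\otimes e)\oplus\{u\otimes e'\mid e'\in z^\perp,\ e'\perp e\}.$$
These vectors $\xi$ span $T_zY$. So (i) for all $W$ would give $\Omega=0$, contradicting Lemma \ref{lem:sigma}. Hence (ii) holds for all $W$.

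Since $\dim z^\perp\geq3$, any two vectors $e',e''\in z^\perp$ are orthogonal to a common $e$. Thus $\Omega(u\otimes e',u\otimes e'')=0$ for all $u,e',e''$. Polarizing in $u$ shows that the bilinear form $\Omega(a\otimes e',u\otimes e'')$ is symmetric in $e',e''$. By (ii) it vanishes on orthogonal pairs, so it is a multiple of the inner product. This says that $\Omega=\lambda\Omega_0$ for some function $\lambda$. Both forms are closed and $\dim Y\geq4$, so $\lambda$ is constant, and Lemma \ref{lem:sigma} gives $\lambda=\pm1/d$. In particular $\Omega$ is non-degenerate, so (i) shows that no $N^W$ has rank two. This proves {\bf Claim 4}.

\subsection{Holonomy around a hexagon}
The submanifolds $A_{b'}$, for $b'\in\Delta_1b$, form an infinite, locally finite family. So the lines $\R b'$ accumulate at some null line. A lattice acts minimally on each flag manifold \cite[\S8]{Mo}, so they accumulate at every null line.

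Choose three null lines spanning a subspace of signature $(1,2)$, and choose $b_1,b_2,b_3\in\Delta_1b$ projectively close to them. Their span $T$ also has signature $(1,2)$. The three geodesics $A_{b_i}\cap\D(T)$ lie near three distinct ideal points of $\D(T)$. Together with their common perpendiculars, they therefore bound a right-angled hexagon $\mathsf h$.

Parallel transport in $\nu$ along the side of $\mathsf h$ in $A_{b_i}$ preserves $N_{b_i}$. Consider the side joining $A_{b_i}$ to $A_{b_j}$. It consists of planes $a\oplus u$, where $a$ is the fixed negative line $T\cap b_i^\perp\cap b_j^\perp$ and $u$ varies in the span of $b_i,b_j$. Choose a Lorentzian plane $W\subset b_i^\perp\cap b_j^\perp$ containing $a$. Then this side lies in $Y_W$. By Claim 4, the parallel bundle $N^W$ has rank one, so it equals $N_{b_i}$ at one end of the side and $N_{b_j}$ at the other.

It follows that the holonomy of $\nu$ around $\partial\mathsf h$ preserves a line. But by Claim 4 and \eqref{eq:hexagon}, this holonomy is a rotation through the angle
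$$\int_{\mathsf h}\Omega=\pm\frac{\pi}{d}.$$
For $d\geq2$ such a rotation preserves no line. This contradiction proves Theorem \ref{thm:branched}. \qed

\end{document}
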